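# The Serre–Stark theorem over totally real fields, for every level and every multiplier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit basis of theta series for the Hilbert modular forms of weight 1/2 on any group of type $\Gamma_0$ over any totally real field. The class number is arbitrary, the level need not be divisible by 4, and only one entry of the weight has to be 1/2. The multiplier system is arbitrary (of congruence type if the field is $\mathbb Q$). We also determine the cusp forms and, in parallel weight, the forms with integral coefficients.

## 1. Previous results and what is new

Serre and Stark [SS] found a basis of theta series for the forms of weight 1/2, level $4N$ and given character over $\mathbb Q$. Over a totally real field $F$, Shimura [Sh] proved that theta series span the forms of parallel weight 1/2 of all levels taken together. Gelbart–Piatetski-Shapiro [GPS] and Waldspurger [W1, W2] proved representation-theoretic results of the same kind. These results do not give a basis at a fixed level.

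To my knowledge, the best basis theorem over $F$ is that of Achimescu and Saha [AS]. It assumes that:

1. $F$ has narrow class number one;
2. each prime dividing the level is the only prime of $F$ above its rational prime;
3. the character is trivial on units;
4. the level is divisible by 4, and the multiplier is the theta multiplier times a character;
5. the weight is $(\frac12,\dots,\frac12)$.

Conditions 2 and 4 together exclude every field with more than one prime above 2.

There are related results in special settings. Noguchi [N] classified the theta series that are modular for the full group $\mathrm{SL}_2(\mathcal O_F)$. Skoruppa [Sk] described vector-valued forms of weight 1/2 over $\mathbb Q$ through finite Weil representations. Roberts–Schmidt [RS] and Ishimoto [I] studied local newforms for multipliers of the kind in condition 4.

**We remove all five conditions.** Theorem 1 removes conditions 1, 2, 3 and 5. Theorem 2 also removes condition 4, which requires theta series whose coefficients are not primitive characters. The theorem of [AS] is a special case of Theorem 1, and Noguchi's list is the level-one case of Theorem 2.

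The idea of using the Weil representation goes back to Deligne's letter in [SS] and to [GPS]. Computations in its Schrödinger model of the kind used here appear, for special characters, in [I] and [N]. The main new step is Lemma 5, which finds all eigenvectors of all local groups of type $\Gamma_0$, in every residue characteristic.

## 2. Statement of the results

### Notation

Let $F$ be totally real of degree $r$, with embeddings $x\mapsto x_j$, ring of integers $\mathcal O$ and different $\mathfrak d$. Let $F^+$ be the group of totally positive elements, and fix a set $T\ni1$ of representatives for $F^+/F^{\times2}$. Put $e(z)=\exp(2\pi i\sum_j z_j)$.

Let $\mathbb A_f$ be the ring of finite adeles, and let $\hat{\mathfrak a}\subset\mathbb A_f$ be the closure of a fractional ideal $\mathfrak a$. Fix uniformizers $\varpi_{\mathfrak p}$, and let $\langle\mathfrak a\rangle$ be the idele $(\varpi_{\mathfrak p}^{v_{\mathfrak p}(\mathfrak a)})_{\mathfrak p}$. For $t\in F^+$ and $a\in\mathbb A_f^\times$, let $\epsilon_t(a)=\prod_{\mathfrak p}(a_{\mathfrak p},t)_{\mathfrak p}$ be the product of the Hilbert symbols. Hilbert reciprocity gives $\epsilon_t(-1)=1$.

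Let $\mathcal G$ be the group of pairs $g=(\gamma,J)$, where $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(F)$ and $J$ is a holomorphic square root of $\prod_j(c_jz_j+d_j)$ on $\mathbb H^r$. Throughout, the weight is
$$k=m+(\tfrac12,\dots,\tfrac12),\qquad m\in\mathbb Z^r,\qquad m_j=0\text{ for at least one }j.$$
Write $|m|=\sum m_j$ and $x^m=\prod x_j^{m_j}$, with $0^0=1$. The group $\mathcal G$ acts by
$$(f|g)(z)=J(z)^{-1}\prod_j(c_jz_j+d_j)^{-m_j}f(\gamma z).$$

For a nonzero integral ideal $\mathfrak n$ and a fractional ideal $\mathfrak b$, put
$$\Gamma=\Gamma_0(\mathfrak n,\mathfrak b)=\{\gamma\in \mathrm{SL}_2(F):\ a,d\in\mathcal O,\ b\in\mathfrak b\mathfrak d^{-1},\ c\in\mathfrak n\mathfrak b^{-1}\mathfrak d\}.$$
For example, $\Gamma_0(\mathcal O,\mathfrak d)=\mathrm{SL}_2(\mathcal O)$. Let $\tilde\Gamma\subset\mathcal G$ be the preimage of $\Gamma$. A *multiplier* is a character $\nu:\tilde\Gamma\to\mathbb C^\times$ with $\nu(1,-1)=-1$. The space $M_k(\Gamma,\nu)$ consists of the holomorphic $f$ with $f|g=\nu(g)f$ for all $g\in\tilde\Gamma$, holomorphic at the cusps if $F=\mathbb Q$.

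The series $\theta(z)=\sum_{x\in\mathcal O}e(x^2z)$ has parallel weight 1/2 on $\Gamma_0(4,\mathcal O)$. Call its multiplier $\nu_\theta$.

If $F=\mathbb Q$, we require multipliers to agree with $\nu_\theta$ over some congruence subgroup. If $F\ne\mathbb Q$, this is automatic. Indeed, by Serre [Se], every arithmetic subgroup of $\mathrm{SL}_2(F)$ is then a congruence subgroup and has finite abelianization, and this applies to the character $\nu/\nu_\theta$ of $\Gamma\cap\Gamma_0(4,\mathcal O)$.

### Forms with a character

Let $4\mid\mathfrak n$, and let $\psi$ be any character of $(\mathcal O/\mathfrak n)^\times$, viewed also as a character of $\hat{\mathcal O}^\times$. Put
$$M_k(\mathfrak n,\psi)=M_k\big(\Gamma_0(\mathfrak n,\mathcal O),\ \psi(d)\nu_\theta\big).$$
For $t\in T$, let $\mathfrak f_t$ be the conductor of the character $\psi\epsilon_t$ of $\hat{\mathcal O}^\times$. Let $\chi_t$ be the corresponding primitive character modulo $\mathfrak f_t$, viewed as a function on $\hat{\mathcal O}$ that vanishes on non-units modulo $\mathfrak f_t$.

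**Theorem 1.** *The space $M_k(\mathfrak n,\psi)$ is zero unless $m\in\{0,1\}^r$ and $\psi(-1)=(-1)^{|m|}$. In that case it has the basis*
$$\sum_{x\in\mathfrak a}\chi_t\big(x/\langle\mathfrak a\rangle\big)\,x^m\,e(tx^2z),$$
*indexed by the pairs of an element $t\in T$ and a fractional ideal $\mathfrak a$ such that $t\mathfrak a^2$ is integral and $4\mathfrak f_t^2\,t\mathfrak a^2$ divides $\mathfrak n$.*

The map $f(z)\mapsto f(2z)$, together with inversion of characters, converts the conventions of [AS] into ours. In narrow class number one we have $\mathfrak a=(a)$, and $ta^2$ is the parameter called $t$ in [AS].

### Arbitrary levels and multipliers

For a prime $\mathfrak p$ of norm $q$, put $\ell_{\mathfrak p}=\min\{v_{\mathfrak p}(u^2-1):u\in\mathcal O_{\mathfrak p}^\times\}$. Factoring $u^2-1$ gives (see also [N, Lemma 1])
$$\ell_{\mathfrak p}=\begin{cases}0&q\ge4,\\1&q=3,\\2&q=2,\ F_{\mathfrak p}\ne\mathbb Q_2,\\3&F_{\mathfrak p}=\mathbb Q_2.\end{cases}$$

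A *local symbol* is a function $\lambda_{\mathfrak p}$ on $F_{\mathfrak p}$ of one of the four types below. Each has an exponent $\rho_{\mathfrak p}$, and each comes with a condition on two integers $A,B$.

| Type | $\lambda_{\mathfrak p}$ | $\rho_{\mathfrak p}$ | Condition |
|---|---|---|---|
| I | $1_{\mathcal O_{\mathfrak p}}$ | $0$ | $A\ge0,\ B\ge0$ |
| II | a nontrivial character of $\mathcal O_{\mathfrak p}^\times$, extended by zero | its conductor exponent | $A\ge-\ell_{\mathfrak p},\ B\ge-\ell_{\mathfrak p}$ |
| III | $1_{\mathcal O_{\mathfrak p}^\times}$ | $1$ | $-\ell_{\mathfrak p}\le A<0,\ B\ge0$ |
| IV | $1_{\mathcal O_{\mathfrak p}}-q\,1_{\mathfrak p\mathcal O_{\mathfrak p}}$ | $1$ | $A\ge0,\ -\ell_{\mathfrak p}\le B<0$ |

A *datum* $D=(t,\mathfrak a,\lambda)$ consists of $t\in T$, a fractional ideal $\mathfrak a$, and a product $\lambda=\prod\lambda_{\mathfrak p}$ of local symbols, almost all of type I. Put $\mathfrak f=\prod\mathfrak p^{\rho_{\mathfrak p}}$. Call $D$ *admissible* if $\lambda(-1)=(-1)^{|m|}$ and, for every $\mathfrak p$, the condition in the table holds with
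$$A=v_{\mathfrak p}(t\mathfrak a^2\mathfrak b),\qquad B=v_{\mathfrak p}(\mathfrak n)-v_{\mathfrak p}(4)-2\rho_{\mathfrak p}-A. \tag{1}$$

For $m\in\{0,1\}^r$ define
$$\theta_D(z)=\sum_{x\in\mathfrak a}\lambda\big(x/\langle\mathfrak a\rangle\big)\,x^m\,e(tx^2z).$$
Put $L=\mathfrak b^{-1}$ and $L'=\mathfrak b\mathfrak n^{-1}\mathfrak d^{-2}$. The *invariants* of $D$ are
$$\alpha_D=t\langle\mathfrak a\rangle^2\in\mathbb A_f/\hat L,\qquad \beta_D=\frac1{4t\langle\mathfrak a\mathfrak f\mathfrak d\rangle^2}\in\mathbb A_f/\hat L',\qquad \psi_D=(\epsilon_t\lambda)|_{\hat{\mathcal O}^\times}.$$

**Theorem 2.** *Let $F$, $\mathfrak n$ and $\mathfrak b$ be arbitrary. If $m\notin\{0,1\}^r$, then $M_k(\Gamma,\nu)=0$ for every multiplier $\nu$. If $m\in\{0,1\}^r$, the following hold.*

*(a) For each admissible $D$, the series $\theta_D$ lies in $M_k(\Gamma,\nu_D)$, where $\nu_D$ is the multiplier given by formula (7) below in terms of the invariants of $D$. We have $\nu_D=\nu_{D'}$ if and only if $D$ and $D'$ have the same invariants.*

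*(b) For every multiplier $\nu$, the series $\theta_D$ with $D$ admissible and $\nu_D=\nu$ form a basis of $M_k(\Gamma,\nu)$.*

*(c) If $m\ne0$, all forms are cusp forms. If $m=0$, the cusp forms have as a basis those $\theta_D$ in (b) with $\lambda_{\mathfrak p}(-1)=-1$ for some $\mathfrak p$.*

*(d) Let $m=0$, and let $R\subset\mathbb C$ be a subring containing the values of the character $\psi_D$ common to the data in (b). The series $\frac12\theta_D$ form an $R$-basis of the forms in $M_k(\Gamma,\nu)$ whose nonconstant Fourier coefficients lie in $R$.*

## 3. Results used from the literature

**The Weil representation** ([We], [R]; the local formulas are also displayed in [I, §3]). Let $\mathrm{Mp}$ be the metaplectic double cover of $\mathrm{SL}_2(\mathbb A)$, and let $\mathrm{Mp}_f$ be the preimage of $\mathrm{SL}_2(\mathbb A_f)$. The splitting of $\mathrm{Mp}$ over $\mathrm{SL}_2(F)$ identifies $\mathcal G$ with the preimage of $\mathrm{SL}_2(F)$ in $\mathrm{Mp}_f$. This subgroup is dense, by strong approximation.

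Let $e_f$ be the character of $\mathbb A_f$ with $e_f(x)=e(-x)$ for $x\in F$. The annihilator of $\hat{\mathfrak a}$ under $e_f(xy)$ is $\hat{\mathfrak a}^{-1}\hat{\mathfrak d}^{-1}$. Let $\mathcal S$ be the space of locally constant, compactly supported functions on $\mathbb A_f$. Put $\hat\phi(y)=\int\phi(x)e_f(xy)\,dx$, where each $\mathcal O_{\mathfrak p}$ has volume 1.

For $t\in F^+$ there is a smooth genuine representation $\omega_t$ of $\mathrm{Mp}_f$ on $\mathcal S$. It commutes with the sign change in each variable $x_{\mathfrak p}$ and with $x\mapsto-x$. Let $n(b)$ be the canonical lift of $\begin{pmatrix}1&b\\0&1\end{pmatrix}$, let $w$ be a lift of $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and let $h$ be any lift of $\mathrm{diag}(a,a^{-1})$. Then
$$\omega_t(n(b))\phi(x)=e_f(tbx^2)\phi(x), \tag{2}$$
$$\omega_t(w)\phi(x)=C_t\,\hat\phi(2tx),\qquad C_t\neq0, \tag{3}$$
$$\omega_t(h)\phi(x)=\kappa(h)\,\epsilon_t(a)\,\phi(ax). \tag{4}$$
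Here $\kappa$ is a genuine quasi-character that does not depend on $t$. The factor $\epsilon_t(a)$ comes from the identity $\gamma(a,\eta_t)=(a,t)\gamma(a,\eta)$ for Weil indices, where $\eta_t(x)=\eta(tx)$ [R, Appendix].

The element $\bar n(c)=w^{-1}n(-c)w$ lifts $\begin{pmatrix}1&0\\c&1\end{pmatrix}$. By (2) and (3),
$$\big(\omega_t(\bar n(c))\phi\big)^{\wedge}(y)=e_f(-cy^2/4t)\,\hat\phi(y). \tag{5}$$

Let $\mathcal M_k$ be the space of forms of weight $k$ with multiplier $\nu_\theta$ on some congruence subgroup. It contains every $M_k(\Gamma,\nu)$. For $m\in\{0,1\}^r$, the series $\Theta_t(\phi)=\sum_{x\in F}\phi(x)x^me(tx^2z)$ lies in $\mathcal M_k$, and
$$\Theta_t(\phi)|g=\Theta_t\big(\omega_t(g)^{-1}\phi\big)\qquad(g\in\mathcal G). \tag{6}$$

**Shimura's theorem** ([Sh], also quoted in [AS, §1]). *If $m=0$, the series $\Theta_t(\phi)$ with $t\in F^+$ and $\phi\in\mathcal S$ span $\mathcal M_k$.*

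**Waldspurger's theorem** ([W1, W2]; compare [GPS]). *Suppose an irreducible space of genuine cusp forms on $\mathrm{Mp}$ has an even Weil representation as one of its local components. Then it lies in the span of the elementary theta functions*
$$g\mapsto\sum_{x\in F}(\omega_t(g)\Phi)(x),\qquad t\in F^\times,\ \Phi\in\mathcal S(\mathbb A),$$
*where $\omega_t$ denotes the full adelic Weil representation.*

This is part of Waldspurger's description of the cuspidal spectrum. The constituents orthogonal to the elementary theta functions lie in packets attached to cuspidal representations of $\mathrm{PGL}_2$, whose local components are infinite-dimensional. Even Weil representations are attached to one-dimensional representations. We use this theorem only when $m\ne0$.

## 4. Proofs

### 4.1. All levels together

Let $\mathcal S^{(m)}$ be the space of $\phi\in\mathcal S$ with $\phi(-x)=(-1)^{|m|}\phi(x)$.

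**Proposition 3.** *If $m\notin\{0,1\}^r$, then $\mathcal M_k=0$. Otherwise $(\phi_t)\mapsto\sum_t\Theta_t(\phi_t)$ is an isomorphism $\bigoplus_{t\in T}\mathcal S^{(m)}\to\mathcal M_k$.*

*Proof.* Suppose first that $m\ne0$, so that $k$ is not parallel, and let $f\in\mathcal M_k$. A nonzero constant term at a cusp would force $\prod|u_j|^{k_j}=1$ for all $u$ in a subgroup of finite index in $\mathcal O^\times$. Dirichlet's unit theorem rules this out, so $f$ is a cusp form.

The adelic lift of $f$ is therefore a cusp form and a lowest weight vector of weight $k$. So are its components in irreducible cuspidal representations. At a place where $k_j=\frac12$, each of these representations is the irreducible module of lowest weight $\frac12$, which is an even Weil representation. By Waldspurger's theorem, the lift is a sum of elementary theta functions. Projecting to weight $k$, we may take the functions $\Phi$ to be finite under the maximal compact subgroup at infinity.

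At infinity, the space of such $\Phi$ is a direct sum of tensor products of even and odd Weil representations, and so is semisimple. We may therefore take the $\Phi$ to be lowest weight vectors of weight $k$. These exist only if $t\in F^+$ and $m\in\{0,1\}^r$. They are then the functions $x^m\exp(-2\pi\sum t_jx_j^2)\otimes\phi$, which give the series $\Theta_t(\phi)$.

This proves the first assertion. With Shimura's theorem, it also shows that the $\Theta_t(\phi)$ span $\mathcal M_k$ in all remaining cases. Rescaling $x$ lets us take $t\in T$, and functions $\phi$ of the wrong parity contribute zero. So the map is onto.

For $t\in T$ and $x\in F^\times$, the coefficient of $e(tx^2z)$ in the image of $(\phi_t)$ is $2\phi_t(x)x^m$. Since $F^\times$ is dense in $\mathbb A_f$, the map is injective. ∎

This proves the first assertion of Theorem 2. From now on $m\in\{0,1\}^r$.

### 4.2. The invariants of a multiplier

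Let $K\subset\mathrm{SL}_2(\mathbb A_f)$ be the compact open subgroup defined by the same conditions as $\Gamma$, with each ideal replaced by its closure. Let $\tilde K\subset\mathrm{Mp}_f$ be its preimage. Then $\tilde\Gamma=\mathcal G\cap\tilde K$ is dense in $\tilde K$.

**Lemma 4.** *The group $\tilde K$ is generated by the $n(b)$ with $b\in\hat{\mathfrak b}\hat{\mathfrak d}^{-1}$, the $\bar n(c)$ with $c\in\hat{\mathfrak n}\hat{\mathfrak b}^{-1}\hat{\mathfrak d}$, and the lifts $h$ of $\mathrm{diag}(u,u^{-1})$ with $u\in\hat{\mathcal O}^\times$.*

*Proof.* Take a matrix in $K$ with entries $a,b,c,d$. Put $x_{\mathfrak p}=0$ if $a_{\mathfrak p}$ is a unit, and $x_{\mathfrak p}=b_{\mathfrak p}$ otherwise. Since $bc=ad-1$, we have $a+xc\in\hat{\mathcal O}^\times$. After left multiplication by $n(x)$ we may thus assume that $a\in\hat{\mathcal O}^\times$. The matrix is then the image of $\bar n(c/a)\,h\,n(b/a)$, where $h$ lifts $\mathrm{diag}(a,a^{-1})$. The kernel of the covering is among the elements $h$. ∎

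Let $\nu$ be a multiplier. Since $\theta=\Theta_1(1_{\hat{\mathcal O}})$ in parallel weight 1/2 and $\omega_1$ is smooth, (6) shows that $\nu_\theta$ is trivial on the elements of $\mathcal G$ in some open subgroup of $\mathrm{Mp}_f$. The same then holds for $\nu$. So $\nu$ extends uniquely to a continuous character of $\tilde K$.

By duality, there are unique $\alpha\in\mathbb A_f/\hat L$ and $\beta\in\mathbb A_f/\hat L'$, and a unique character $\psi$ of $\hat{\mathcal O}^\times$, such that on the generators of Lemma 4
$$\nu(n(b))^{-1}=e_f(\alpha b),\qquad \nu(\bar n(c))^{-1}=e_f(-\beta c),\qquad \nu(h)^{-1}=\kappa(h)\psi(u). \tag{7}$$
We call $(\alpha,\beta,\psi)$ the invariants of $\nu$. By Lemma 4, they determine $\nu$.

For any triple $(\alpha,\beta,\psi)$ and any $t\in T$, put $\chi=\psi\epsilon_t$ on $\hat{\mathcal O}^\times$. Let $E_t$ be the space of $\phi\in\mathcal S$ such that:

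- (i) $tx^2\equiv\alpha \pmod{\hat L}$ whenever $\phi(x)\ne0$;
- (ii) $y^2/4t\equiv\beta\pmod{\hat L'}$ whenever $\hat\phi(y)\ne0$;
- (iii) $\phi(ux)=\chi(u)\phi(x)$ for all $u\in\hat{\mathcal O}^\times$.

By (2), (5) and (4), these conditions say exactly that the generators of $\tilde K$ act on $\phi$ by the right-hand sides of (7).

By (6), Proposition 3 and the density of $\tilde\Gamma$, a form $\sum\Theta_t(\phi_t)$ lies in $M_k(\Gamma,\nu)$ if and only if $\tilde K$ acts on each $\phi_t\in\mathcal S^{(m)}$ by $\nu^{-1}$. Note that $\chi(-1)=\psi(-1)$. Hence, if $\nu$ has invariants $(\alpha,\beta,\psi)$, then
$$M_k(\Gamma,\nu)\cong\begin{cases}\bigoplus_{t\in T}E_t&\text{if }\psi(-1)=(-1)^{|m|},\\0&\text{otherwise.}\end{cases} \tag{8}$$

### 4.3. The local problem

Fix $t$ and $\mathfrak p$. In this subsection $\mathfrak p,L,L',\alpha,\beta,\chi$ denote their local components, and we drop the subscript from $v,\varpi,\ell,\lambda,\rho$. Put $U=\mathcal O_{\mathfrak p}^\times$ and $\delta=v(\mathfrak d)$. Let $E_{t,\mathfrak p}\subset\mathcal S(F_{\mathfrak p})$ be defined by the local versions of (i)–(iii).

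For a local symbol $\lambda$ and $s\in\mathbb Z$, put
$$\lambda_s(x)=\lambda(\varpi^{-s}x),\qquad s^*=-s-\rho-\delta.$$
Let $A=A(s)$ and $B=B(s)$ be given by (1) with $v(\mathfrak a)=s$. Call $(\lambda,s)$ *admissible* if the condition in the table of §2 holds.

**Lemma 5.** *A basis of $E_{t,\mathfrak p}$ is given by the $\lambda_s$ such that $(\lambda,s)$ is admissible and*
$$t\varpi^{2s}\equiv\alpha\pmod L,\qquad \varpi^{2s^*}/4t\equiv\beta\pmod{L'},\qquad\lambda|_U=\chi. \tag{9}$$
*All these pairs have the same $\lambda$.*

*Proof.* The supports of $\lambda_s$ and of its Fourier transform are exactly as follows.

| Type | Support of $\lambda_s$ | Support of $\widehat{\lambda_s}$ |
|---|---|---|
| I | $\mathfrak p^s$ | $\mathfrak p^{s^*}$ |
| II | $\varpi^sU$ | $\varpi^{s^*}U$ |
| III | $\varpi^sU$ | $\mathfrak p^{s^*}$ |
| IV | $\mathfrak p^s$ | $\varpi^{s^*}U$ |

For type II, this is the standard fact that the Gauss integral $\int_U\lambda(u)e_f(uy)\,du$ is nonzero exactly when $v(y)=-\rho-\delta$. The other rows follow from $\widehat{1_{\mathfrak p^s}}=q^{-s}1_{\mathfrak p^{-s-\delta}}$. In particular, for type IV we get $\widehat{\lambda_s}=-q^{-s}1_{\varpi^{s^*}U}$.

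By (1), the element $t\varpi^{2s}$ generates $\mathfrak p^AL$, and $\varpi^{2s^*}/4t$ generates $\mathfrak p^BL'$. Consequently:

- the class of $tx^2$ modulo $L$ is constant on $\mathfrak p^s$ if and only if $A\ge0$;
- it is constant on $\varpi^sU$ if and only if $A\ge-\ell$;
- the constant value is nonzero if and only if $A<0$.

The same statements hold for $y^2/4t$ modulo $L'$, with $s^*$ and $B$ in place of $s$ and $A$. This shows that the listed functions lie in $E_{t,\mathfrak p}$.

It also shows that $(\alpha,\beta,\chi)$ determines $\lambda$. If $\chi\ne1$, then $\lambda=\chi$ has type II. If $\chi=1$, then types I, III and IV correspond respectively to $\alpha=\beta=0$, to $\alpha\ne0=\beta$, and to $\alpha=0\ne\beta$. For fixed $\lambda$ the $\lambda_s$ are linearly independent, because $\lambda_s$ is supported in $\mathfrak p^s$ and $\lambda_s(\varpi^s)=1$.

It remains to prove that they span. Let $0\ne\phi\in E_{t,\mathfrak p}$.

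*Case $\chi\ne1$.* By (iii), $\phi(0)=0$, so $\phi$ vanishes near $0$. Hence $\phi$ is a finite sum $\sum c_s\lambda_s$ with $\lambda=\chi$. The $\lambda_s$ have pairwise disjoint supports, and so do their Fourier transforms. Therefore every $\lambda_s$ with $c_s\ne0$ satisfies (i) and (ii) by itself. This gives $A,B\ge-\ell$ and (9).

*Case $\chi=1$, $\alpha=\beta=0$.* Since $\phi$ is $U$-invariant, we can write $\phi=\sum_{s=s_0}^{s_1}c_s1_{\mathfrak p^s}$ with $c_{s_0}c_{s_1}\ne0$. Then $\phi(\varpi^{s_0})\ne0$ and $\hat\phi(\varpi^{-s_1-\delta})\ne0$. So $A(s_0)\ge0$ and $B(s_1)\ge0$, computed for type I. Since $A$ increases and $B$ decreases with $s$, every $s\in[s_0,s_1]$ is admissible and satisfies (9).

*Case $\chi=1$, $\alpha\ne0$.* All elements of a nonzero coset of $L$ have the same valuation. By (i) and (iii), $\phi$ is a multiple of a single $1_{\varpi^sU}$, which is $\lambda_s$ of type III. Conditions (i) and (ii) now give $-\ell\le A<0$, $B\ge0$ and (9).

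*Case $\chi=1$, $\beta\ne0$.* The function $\hat\phi$ is $U$-invariant. By the same argument, it is a multiple of the characteristic function of a single $U$-orbit in $F_{\mathfrak p}^\times$. So $\phi$ is a multiple of some $\lambda_s$ of type IV. Conditions (i) and (ii) give $A\ge0$, $-\ell\le B<0$ and (9). ∎

### 4.4. Proof of Theorem 2

**Parts (a) and (b).** Fix $t$ and a triple $(\alpha,\beta,\psi)$ with $\psi(-1)=(-1)^{|m|}$. The space $\mathcal S$ is the restricted tensor product of the spaces $\mathcal S(F_{\mathfrak p})$, and the Fourier transform is the product of the local transforms. Conditions (i)–(iii) hold if and only if their local versions hold in each variable. By Lemma 5, $E_{t,\mathfrak p}=\mathbb C\,1_{\mathcal O_{\mathfrak p}}$ for almost all $\mathfrak p$. Hence $E_t=\bigotimes_{\mathfrak p}E_{t,\mathfrak p}$.

Multiplying the local bases, we find that $E_t$ has the basis
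$$\phi_D(x)=\lambda\big(x/\langle\mathfrak a\rangle\big),$$
where $D=(t,\mathfrak a,\lambda)$ runs over the admissible data with this $t$ and with invariants $(\alpha,\beta,\psi)$. Clearly $\Theta_t(\phi_D)=\theta_D$.

Now let $D$ be any admissible datum, and apply this to its own invariants. Then $\phi_D$ is an eigenvector for the generators in Lemma 4, and hence for $\tilde K$. The eigencharacter is continuous and genuine. Its inverse therefore restricts to a multiplier $\nu_D$, which agrees with $\nu_\theta$ over a congruence subgroup and has invariants $(\alpha_D,\beta_D,\psi_D)$. By (6), $\theta_D\in M_k(\Gamma,\nu_D)$.

A multiplier and its invariants determine each other, which proves (a). Part (b) now follows from (8).

**Part (c).** If $m\ne0$, no $\Theta_t(\phi)$ has a constant term, so by (6) all forms are cuspidal.

Let $m=0$ and $f=\sum\Theta_t(\phi_t)$ with $\phi_t\in E_t$. Put $P_t(g)=(\omega_t(g)\phi_t)(0)$, a locally constant function on $\mathrm{Mp}_f$. For $g\in\mathcal G$, the constant term of $f|g^{-1}$ is $\sum_tP_t(g)$. By density, $f$ is cuspidal if and only if $\sum_tP_t=0$ on $\mathrm{Mp}_f$.

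By (4), $P_t(hg)=\kappa(h)\epsilon_t(a)P_t(g)$. The characters $\epsilon_t$ of $\mathbb A_f^\times$ with $t\in T$ are distinct, and hence linearly independent. So $f$ is cuspidal if and only if every $P_t$ vanishes. Fix $t$, and put $\chi=\psi\epsilon_t$.

If $\chi_{\mathfrak p}(-1)=-1$ for some $\mathfrak p$, then every $\omega_t(g)\phi_t$ is odd in $x_{\mathfrak p}$. Thus $P_t=0$.

Suppose instead that $\chi_{\mathfrak p}(-1)=1$ for all $\mathfrak p$, and that $P_t=0$. Taking $g=w\,n(b)$ gives
$$\int\phi_t(x)\,e_f(tbx^2)\,dx=0\qquad\text{for all }b\in\mathbb A_f.$$
So the image of the measure $\phi_t(x)\,dx$ under $x\mapsto x^2$ has zero Fourier transform, and is zero. The fibres of this map are the orbits of $\prod_{\mathfrak p}\{\pm1\}$, and $\phi_t$ is constant on them by (iii). The nonzero level sets of $\phi_t$ are compact and finite in number, so $\overline{\phi_t(x)}$ is a bounded Borel function of $x^2$. Integrating this function against the zero measure gives $\int|\phi_t|^2=0$. Hence $\phi_t=0$.

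Since $\lambda_{\mathfrak p}(-1)=\chi_{\mathfrak p}(-1)$ for every basis vector $\phi_D$ of $E_t$, this proves (c).

**Part (d).** Write $f=\sum_D c_D\cdot\frac12\theta_D$. For fixed $t$, let $\phi_t=\sum c_D\phi_D$, summed over the data with first entry $t$. The nonconstant coefficients of $f$ are the numbers $\phi_t(x)$ with $t\in T$ and $x\in F^\times$. By density, they lie in $R$ if and only if every $\phi_t$ takes values in $R$. Each $\phi_D$ takes values in $R$, so this holds if all $c_D\in R$.

Conversely, by Lemma 5 the data with given $t$ and $\nu$ differ only in $\mathfrak a$. We have $\phi_D(\langle\mathfrak a\rangle)=1$, and $\phi_{D'}(\langle\mathfrak a\rangle)=0$ unless $\mathfrak a'\supset\mathfrak a$. Evaluating $\phi_t$ at the ideles $\langle\mathfrak a\rangle$, starting with the ideals that are largest under inclusion, shows inductively that all $c_D\in R$. ∎

### 4.5. Proof of Theorem 1

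Take $\mathfrak b=\mathcal O$ and $4\mid\mathfrak n$. In parallel weight 1/2, the datum $(1,\mathcal O,1_{\hat{\mathcal O}})$ is admissible and gives $\theta$. So $\nu_\theta$ has invariants $(0,0,1)$. By (7), the multiplier $\psi(d)\nu_\theta$ has invariants $(0,0,\psi)$. The vanishing statement now follows from Proposition 3 and (8).

An admissible datum has $\alpha_D=\beta_D=0$ if and only if $A,B\ge0$ at every prime. Then only types I and II occur, so $\lambda$ is a primitive character. The equation $\psi_D=\psi$ means that $\lambda=\chi_t$. The inequalities $A\ge0$ say that $t\mathfrak a^2$ is integral, and the inequalities $B\ge0$ say that $4\mathfrak f_t^2t\mathfrak a^2$ divides $\mathfrak n$. Now apply Theorem 2(b). ∎

## 5. Consequences

Let $\mathrm{Cl}$ and $\mathrm{Cl}^+$ be the class group and the narrow class group of $F$.

**Corollary 6.** *Let $m\in\{0,1\}^r$.*

*(a) We have $\sum_\nu\dim M_k(\Gamma,\nu)=|\mathrm{Cl}^+/(\mathrm{Cl}^+)^2|\cdot X$. Here $X$ counts the pairs $(\mathfrak t,\lambda)$, with $\mathfrak t$ a fractional ideal, such that $\mathfrak t\mathfrak b^{-1}$ is a square in $\mathrm{Cl}^+$, $\lambda(-1)=(-1)^{|m|}$, and the conditions of §2 hold with $A=v_{\mathfrak p}(\mathfrak t)$.*

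*(b) In parallel weight 1/2, $\dim M_k(4,1)=|\mathrm{Cl}/\mathrm{Cl}^2|$.*

*(c) If $M_k(\Gamma,\nu)\ne0$ for some $\nu$, then $v_{\mathfrak p}(\mathfrak n)\ge v_{\mathfrak p}(4)$ for every $\mathfrak p$ with $F_{\mathfrak p}\ne\mathbb Q_2$.*

*Proof.* (a) The equation $t\mathfrak a^2\mathfrak b=\mathfrak t$ is solvable exactly when $\mathfrak t\mathfrak b^{-1}$ is a square in $\mathrm{Cl}^+$. The solutions $t$ then form a coset of
$$\Sigma=\{t\in F^+: t\mathcal O\text{ is the square of an ideal}\}/F^{\times2},$$
and $t$ determines $\mathfrak a$. There is an exact sequence
$$1\to(\mathcal O^\times\cap F^+)/\mathcal O^{\times2}\to\Sigma\to\mathrm{Cl}\xrightarrow{\ \mathfrak a\mapsto\mathfrak a^2\ }\mathrm{Cl}^+\to\mathrm{Cl}^+/(\mathrm{Cl}^+)^2\to1.$$
Its first term has order $|\mathrm{Cl}^+|/|\mathrm{Cl}|$. Hence $|\Sigma|=|\mathrm{Cl}^+/(\mathrm{Cl}^+)^2|$.

(b) Theorem 1 requires $\mathfrak f_t=\mathcal O$ and $t\mathfrak a^2=\mathcal O$. Since $t\in F^+$, the first condition says that $F(\sqrt t)/F$ is unramified everywhere. It implies that the second has exactly one solution $\mathfrak a$. Class field theory gives the count.

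(c) We may assume $\mathfrak p\mid2$. Either $\ell_{\mathfrak p}=0$, or $\ell_{\mathfrak p}=2$ and $q=2$. In the second case, symbols of type II have $\rho_{\mathfrak p}\ge2$. So $A+B+2\rho_{\mathfrak p}\ge0$ for all four types, and (1) gives the claim. ∎

**Nonprincipal ideals are needed.** The field $\mathbb Q(\sqrt{10})$ has class number 2, and its totally positive units are squares. At level 4 with trivial character, the recipe of [AS] would give only $\theta$. The dimension is in fact 2. The second basis element is $\sum_{x\in\mathfrak p^{-1}}e(5x^2z)$, where $\mathfrak p^2=(5)$.

**Level one.** For $\mathrm{SL}_2(\mathcal O)$, Corollary 6(c) forces 2 to split completely. The table then allows only the following local data:

- at $\mathfrak p\mid2$, the nontrivial character modulo 4, with $A=B=-3$;
- at odd $\mathfrak p$, type I with $A=B=0$;
- at $\mathfrak p$ of norm 3, also the quadratic character, with $A=B=-1$.

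These are Noguchi's series [N, Theorem 3].

**All four types occur.** For $F=\mathbb Q$ and $\Gamma_0(2)$ there are exactly four admissible data. Up to scalars, they give
$$\eta(z),\qquad \eta(2z),\qquad \sum_{x\text{ odd}}e(x^2z/8),\qquad \sum_{x\in\mathbb Z}(-1)^xe(x^2z),$$
where $\eta$ is Dedekind's function. Their symbols at 2 have types II, II, III and IV.

## References

[AS] S. Achimescu, A. Saha, *Hilbert modular forms of weight 1/2 and theta functions*, J. Number Theory 128 (2008); arXiv:0803.3788.

[GPS] S. Gelbart, I. Piatetski-Shapiro, *Distinguished representations and modular forms of half-integral weight*, Invent. Math. 59 (1980), 145–188.

[I] H. Ishimoto, *Conductors and local newforms for the metaplectic group of rank 1*, arXiv:2410.16564.

[N] H. Noguchi, *On multiplier systems and theta functions of half-integral weight for the Hilbert modular group* $\mathrm{SL}_2(\mathfrak o)$, arXiv:2102.10723.

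[R] R. Ranga Rao, *On some explicit formulas in the theory of Weil representation*, Pacific J. Math. 157 (1993), 335–371.

[RS] B. Roberts, R. Schmidt, *On the number of local newforms in a metaplectic representation*, in Arithmetic Geometry and Automorphic Forms, International Press, 2011.

[Se] J.-P. Serre, *Le problème des groupes de congruence pour* $\mathrm{SL}_2$, Ann. of Math. 92 (1970), 489–527.

[SS] J.-P. Serre, H. M. Stark, *Modular forms of weight 1/2*, Lecture Notes in Math. 627, Springer, 1977, 27–67.

[Sh] G. Shimura, *On Hilbert modular forms of half-integral weight*, Duke Math. J. 55 (1987), 765–838.

[Sk] N.-P. Skoruppa, *Jacobi forms of critical weight and Weil representations*, arXiv:0707.0718.

[W1] J.-L. Waldspurger, *Correspondance de Shimura*, J. Math. Pures Appl. 59 (1980), 1–132.

[W2] J.-L. Waldspurger, *Correspondances de Shimura et quaternions*, Forum Math. 3 (1991), 219–307.

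[We] A. Weil, *Sur certains groupes d'opérateurs unitaires*, Acta Math. 111 (1964), 143–211.
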